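# Universal inertial effects on Brownian gyrators in any dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Inertia slows the mean rotation of the two-dimensional harmonic Brownian gyrator, but it can amplify the fluctuations of the rotation once the ratio of the bath temperatures exceeds $\chi_c=(7+2\sqrt6)/5$. We show that this number is universal. In every harmonic network with two temperatures and uniform damping, the fluctuation of the heat current, which is a weighted sum of specific angular momenta, decreases strictly with mass whenever the ratio is at most $\chi_c$. No larger ratio has this property. We also find the sharp range in which the whole cumulant generating function is monotonic in mass. With three temperatures, by contrast, inertia can raise the mean entropy production by an arbitrarily large factor. Nevertheless, one measure of irreversibility never increases. For any smooth confining force and any temperatures and frictions, the rate at which a trajectory becomes distinguishable from its time reverse is nonincreasing in mass and is bounded by its overdamped value.

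## I. INTRODUCTION

Small systems in contact with several heat baths are usually described by overdamped equations. The simplest example is the Brownian gyrator [1], a trapped particle whose two coordinates feel different temperatures and which therefore circulates around the trap. For particles in a dilute gas the mass cannot be dropped, and one needs to know in which direction it changes the nonequilibrium behavior.

For a harmonic trap in two dimensions (2D), much of the answer is known. Mancois *et al.* solved the steady state with inertia [2]. Bae, Lee, Kim, and Jeong obtained the mean and the fluctuation of the specific angular momentum and related both to the heat current [3]. They found that the mean decreases with mass. By expanding the fluctuation at small mass and small anisotropy, they also found that inertia can increase it when the temperature ratio exceeds $\chi_c$. The predicted mean has since been observed with a levitated nanoparticle [4], and inertial ellipsoids [5] and two beads of unequal mass [6] have been analyzed.

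For larger linear systems, the generating functions of heat [7–9] and of the stochastic area [10] are known as frequency integrals or through Riccati equations. These expressions do not show the sign of the mass dependence. For nonlinear forces, a variational description of the large deviations is available [11], but no general closed formula. To our knowledge, it has remained open whether the conclusions of Ref. [3] survive beyond the solvable 2D model.

In this paper, we answer this question with three sharp or general monotonicity results and one counterexample. The first two results cover two-temperature harmonic networks of any size, at every mass. They show that the weakly anisotropic 2D gyrator is the extremal case. The third result covers nonlinear forces and any number of temperatures, arbitrarily far from equilibrium.

The paper is arranged as follows. Section II defines the models. Section III treats the fluctuations in harmonic networks. Section IV treats entropy production and the arrow of time for general forces and temperatures. The proofs are given in the appendices.

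## II. MODEL

### A. Equations of motion

We consider $N$ coordinates with velocities $v_i=\dot x_i$ obeying

$$
m\dot v_i=F_i(x)-\gamma_i v_i+\xi_i,\qquad 
\langle\xi_i(t)\xi_j(t')\rangle=2\gamma_iT_i\,\delta_{ij}\,\delta(t-t'),
\tag{1}
$$

with Gaussian noises, $\gamma_i,T_i>0$, and $k_B=1$. The overdamped model is $m=0$. Unequal masses $m\mu_i$ with fixed $\mu_i$ are brought to this form by rescaling $x_i$ by $\sqrt{\mu_i}$.

### B. Harmonic networks: Heat and specific angular momenta

In the two-temperature harmonic model, $F=-Kx$ with $K$ symmetric and positive definite. All frictions equal $\gamma$, and each $T_i$ is either $T_1$ or $T_2\le T_1$. We set $\gamma=1$; it is restored by replacing $m$ with $m/\gamma^2$ and dividing rates by $\gamma$.

Let $P$ project on the hot coordinates and let $\bar P=1-P$. We assume that the two groups are coupled, $PK\bar P\neq0$, and write $\Delta T=T_1-T_2$ and $\chi=T_1/T_2$.

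The heat current from the hot bath is $v^TP(m\dot v+Kx)$. It is the time derivative of $(mv^TPv+x^TPKx)/2$ plus

$$
J=-\frac12\sum_{i\ {\rm hot}}\ \sum_{j\ {\rm cold}}K_{ij}\,(x_iv_j-x_jv_i).
\tag{2}
$$

Thus $J$ is a weighted sum of specific angular momenta. For the 2D gyrator, $K_{11}=K_{22}=k$ and $K_{12}=u$, so $J=-uj_\theta/2$ with $j_\theta=x_1v_2-x_2v_1$.

We use the following known result [7–9]. The long-time cumulants of $\int_0^tJ\,dt'$, divided by $t$, are generated by

$$
\lambda(h)=-\frac1{2\pi}\int_0^\infty d\omega\ {\rm tr}\ln\!\left[1-\zeta\,\mathcal T(m\omega^2+i\omega)\right],
\qquad \zeta=h\Delta T+h^2T_1T_2 .
\tag{3}
$$

The transmission matrix, whose eigenvalues lie in $[0,1]$, is

$$
\mathcal T(z)=4\omega^2\,PR\bar PR^\dagger P,\qquad R=(K-z)^{-1},\qquad z=E+i\omega .
\tag{4}
$$

Boundary terms can restrict the range of $h$ over which $\lambda$ governs the large deviations of a particular observable [9]. They do not affect the cumulants. Below, $\lambda$ always means the function in Eq. (3).

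Define $G_n=(2\pi)^{-1}\int_0^\infty{\rm tr}\,\mathcal T^n\,d\omega$. The mean current and its fluctuation $D=\lambda''(0)/2$ are then

$$
\langle J\rangle_{ss}=\Delta T\,G_1,\qquad D=T_1T_2\,G_1+\tfrac12\Delta T^2\,G_2 .
\tag{5}
$$

For the 2D gyrator, the formulas of Ref. [3] read

$$
G_1=\frac{u^2}{2(k+u^2m)},\qquad G_2=\frac{u^4(1+5km+u^2m^2)}{4(k+u^2m)^3}.
\tag{6}
$$

## III. HARMONIC MODEL

### A. Fluctuation of the current: A universal temperature ratio

The two terms of $D$ compete, because $G_1$ falls with mass while $G_2$ may rise. Our first result limits this competition independently of the network.

**Result 1.** *For every $N$, $K$, and $P$ as in Sec. II B, the functions*

$$
G_1(m)\qquad\text{and}\qquad G_2(m)+\tfrac52G_1(m)
\tag{7}
$$

*are strictly decreasing on $m\ge0$. The fluctuation $D$ is strictly decreasing in $m$ for all such networks if and only if*

$$
\chi\le\chi_c=\frac{7+2\sqrt6}{5}\approx2.38 .
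\tag{8}
$$

The monotonicity of $G_1$ also follows from the covariance matrix (Appendix C). The substance of the result is the second function in Eq. (7).

To obtain Eq. (8) from Eq. (7), write

$$
D=\tfrac12\Delta T^2\left(G_2+\tfrac52G_1\right)+\left(T_1T_2-\tfrac54\Delta T^2\right)G_1 .
\tag{9}
$$

The last coefficient is nonnegative exactly when $5\chi^2-14\chi+5\le0$, that is, when $\chi\le\chi_c$. Conversely, Eq. (6) gives

$$
\partial_mD\big|_{m=0}=\frac{u^4\,(5\Delta T^2-4T_1T_2)}{8k^2}+O(u^6),
$$

which is positive at small $u$ whenever $\chi>\chi_c$.

Equation (9) also bounds the amplification above the threshold. For every $\chi>1$,

$$
D(m)-D(0)\le\left(\tfrac54\Delta T^2-T_1T_2\right)
\frac{\langle J\rangle_{ss}\big|_{m=0}-\langle J\rangle_{ss}}{\Delta T}.
\tag{10}
$$

Any gain in fluctuation is therefore limited by the loss in mean current. By Eq. (6), the bound is attained to leading order as $u\to0$ in 2D.

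The proof of Eq. (7) has two steps. The mass enters Eq. (3) only through the parabola $E=m\omega^2$ along which $\mathcal T$ is evaluated. For $\Phi(z)={\rm tr}f(\mathcal T(z))$ with $f(0)=0$, Appendix A establishes the exact identity

$$
\frac{d}{dm}\int_0^\infty\Phi(m\omega^2+i\omega)\,d\omega
=\frac1{4m^2}\int_1^\infty\frac{dp}{p^3}\int_0^\infty dq\ \left(\omega^2\nabla^2-2\right)\Phi .
\tag{11}
$$

Here $\sqrt{1-4mz}=p-iq$ and $\nabla^2=\partial_E^2+\partial_\omega^2$. The weight on the right is positive, so a pointwise inequality suffices. Appendix B proves that $(\omega^2\nabla^2-2)\Phi<0$ for $f(\tau)=\tau$ and for $f(\tau)=\tau^2+5\tau/2$.

### B. Generating function: Sharp range of monotonicity

The same argument applies to the logarithm in Eq. (3).

**Result 2.** *For every network as in Sec. II B, $|\lambda(h)|$ is strictly decreasing on $m\ge0$ whenever $\zeta\le4/5$ and $\zeta\ne0$. The constant $4/5$ cannot be increased.*

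The range includes the whole interval $1/T_1-1/T_2<h<0$, on which $\zeta<0$ and $\lambda<0$. Appendix B proves the required inequality for $f(\tau)=-\ln(1-\zeta\tau)/\zeta$.

For sharpness, take the 2D gyrator at fixed $m$ and $\zeta$. Since $\mathcal T=O(u^2)$, we have $\lambda=\zeta G_1+\zeta^2G_2/2+O(u^6)$. Equation (6) then yields

$$
\lambda(h)-\lambda(h)\big|_{m=0}=\frac{m u^4}{8k^2}\,\zeta\,(5\zeta-4)+O(u^6).
\tag{12}
$$

For $\zeta>4/5$ and small $u$, inertia increases $\lambda$.

## IV. STOCHASTIC ENERGETICS: ARBITRARY FORCES AND TEMPERATURES

### A. Mean entropy production: Failure with three baths

With two temperatures, the mean entropy production rate is $\sigma=\Delta T^2G_1/(T_1T_2)$, which decreases with mass. This fails with three temperatures.

Take three beads in a chain, with $K_{ii}=k$, $K_{12}=K_{23}=u$, $K_{13}=0$, and $\gamma=1$. Let their temperatures be $\chi^{1/2}$, $1$, and $\chi^{-1/2}$, and put $\vartheta=(\chi^{1/2}+\chi^{-1/2})/2$. Appendix C gives

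$$
\sigma=(\vartheta-1)u^2\left[\frac{2(\vartheta+1)(2k+mu^2)}{(2k+mu^2)^2-2u^2}-\frac{\vartheta-1}{k+2mu^2}\right].
\tag{13}
$$

For $u\ll k$, the slope at $m=0$ has the sign of $3\vartheta-5$, so it is positive when $\chi>9$. Moreover, at $m=k/u^2$ the ratio $\sigma(m)/\sigma(0)$ tends to $(\vartheta+3)/6$ as $u\to0$. This ratio is unbounded in $\chi$. A general statement that inertia weakens irreversibility must therefore use a different measure.

### B. Arrow of time: Monotonicity for any force

We return to Eq. (1) with arbitrary $\gamma_i$ and $T_i$. We assume only that

$$
F=-\nabla U+F^{\rm ext},\qquad U\ge1,\qquad U\to\infty\ \text{ as } |x|\to\infty,\qquad |F^{\rm ext}|^2\le{\rm const}\times U,
$$

with $U$ and $F^{\rm ext}$ smooth. This allows any smooth confining potential, as well as a linear external torque on a harmonic trap.

To compare different masses, we prepare the system in the same way for each of them. Let $y=\sqrt m\,v$, and let the initial density $p_0(x,y)$ be smooth, positive, even in $y$, and independent of $m$. An example is a positional density multiplied by Maxwellians at the bath temperatures.

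Let $\mathbb P$ be the law of the trajectory on $[0,t]$, and let $\mathbb P^R$ be its image under time reversal. Their log-ratio is

$$
\Sigma_t=\ln p_0(x_0,y_0)-\ln p_0(x_t,y_t)-\sum_i\frac{Q_i}{T_i},
$$

where $Q_i$ is the heat absorbed from bath $i$. Their overlap is

$$
\mathcal B_m(t)=\int\sqrt{d\mathbb P\,d\mathbb P^R}=\left\langle e^{-\Sigma_t/2}\right\rangle .
\tag{14}
$$

The least probability of misjudging the direction of time from one trajectory lies between $\mathcal B_m^2/4$ and $\mathcal B_m/2$ [12]. The decay rate of $\mathcal B_m$ is the Chernoff exponent, a standard measure of the arrow of time [13,14]. We define it as

$$
C(m)=\sup\Big\{c:\ \int_0^\infty e^{ct}\,\mathcal B_m(t)\,dt<\infty\Big\}.
$$

**Result 3.** *For $0<m<m'$ and every real $c$,*

$$
\int_0^\infty e^{ct}\,\mathcal B_m(t)\,dt\ \le\ \int_0^\infty e^{ct}\,\mathcal B_{m'}(t)\,dt .
\tag{15}
$$

*Moreover,*

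$$
C(m')\le C(m)\le C_0\equiv\inf_{\eta_0}\sum_i\int\frac{\left(2T_i\,\partial_{x_i}\eta_0-F_i\eta_0\right)^2}{4\gamma_iT_i}\,dx ,
\tag{16}
$$

*where $\eta_0(x)$ ranges over smooth, compactly supported functions with $\int\eta_0^2\,dx=1$.*

The functional in Eq. (16) is minus the quadratic form of the overdamped tilted generator at the symmetry point of the fluctuation theorem [15]. Hence $C_0$ is the overdamped Chernoff exponent.

The proof, in Appendix D, needs no spectral assumption. In the usual situation, the tilted generator has a simple, isolated dominant eigenvalue with positive eigenfunctions. That eigenvalue is then $-C(m)$ for every initial density, so Eq. (16) also holds in the steady state.

When the Gärtner–Ellis theorem applies to $\Sigma_t$, the probability of negative entropy production decays as $e^{-Ct}$. In this sense, inertia can only make long violations of the second law more likely. This is true even for the chain of Sec. IV A, whose mean entropy production grows with mass.

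The proof separates the generator into parts that are even and odd in velocity. Bodineau and Lefevere used such a separation for the Donsker–Varadhan functional [11]. A related comparison was used by Liu and Lou to prove that principal eigenvalues of elliptic operators increase with the amplitude of an incompressible flow [16]. In our variables, that type of statement concerns the growth of $mC(m)$, whereas Eq. (16) asserts the decrease of $C(m)$ itself.

## V. CONCLUSIONS

We have extended the known inertial effects on the 2D harmonic gyrator in two directions. For two-temperature harmonic networks, the ratio $\chi_c$ of Ref. [3] is the exact threshold below which inertia suppresses heat fluctuations in every network and at every mass. The generating function has the corresponding sharp threshold $\zeta=4/5$. For general forces and temperatures, the mean entropy production need not decrease with mass, but the Chernoff exponent of time reversal never increases.

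The harmonic results can be tested by varying the gas pressure, as in Ref. [4]. At fixed mass and temperatures, $\gamma D$ must increase with $\gamma$ when $\chi\le\chi_c$, and Eq. (10) limits its overshoot at larger ratios.

Results 1 and 2 require the same ratio of mass to friction for all coordinates, whereas Result 3 does not. We have not determined whether $\chi_c$ remains the threshold for nonuniform damping, or whether anharmonic traps have a similar threshold.

## APPENDIX A: MASS DERIVATIVE AS AN AREA INTEGRAL

Let $f$ be analytic near $[0,1]$ with $f(0)=0$, and fix $m>0$. The conformal coordinates $p,q$ satisfy

$$
E=\frac{1-p^2+q^2}{4m},\qquad \omega=\frac{pq}{2m}.
$$

The physical parabola is $p=1$, $q=2m\omega$. The quadrant $p\ge1$, $q\ge0$ is the part of the upper half-plane to its left. It meets the real axis only at $E\le0$, so it stays away from the spectrum of $K$.

Since $PR\bar P=O(|z|^{-2})$, the function $\Phi$ is $\omega^2$ times a smooth function of order $|z|^{-4}$ in this quadrant. Therefore $\Phi=O(q^2)$ as $q\to0$. At infinity, $\Phi$ and its gradient in $(p,q)$ are $O[(p^2+q^2)^{-2}]$.

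In these coordinates,

$$
(\omega^2\nabla^2-2)\Phi=\frac{p^2q^2}{p^2+q^2}\,\mathcal D\Phi,\qquad
\mathcal D=\partial_p^2+\partial_q^2-\frac2{p^2}-\frac2{q^2}.
$$

Introduce

$$
\Lambda=\frac1p-\frac p{p^2+q^2}=\frac{q^2}{p\,(p^2+q^2)} .
$$

The term $p/(p^2+q^2)$ is harmonic, so

$$
(\partial_p^2+\partial_q^2)\Lambda=\frac2{p^3}=\left(\frac2{p^2}+\frac2{q^2}\right)\Lambda .
$$

Thus $\mathcal D\Lambda=0$. We also have $\Lambda\,\mathcal D\Phi=p^{-3}(\omega^2\nabla^2-2)\Phi$.

Now apply Green's formula on the quadrant. By the estimates above, only the edge $p=1$ contributes. On this edge, $\Lambda=q^2/(1+q^2)$ and $\partial_p\Lambda=-\partial_q[q^3/(1+q^2)]$. After one integration by parts,

$$
\iint\Lambda\,\mathcal D\Phi\,dp\,dq
=\int_0^\infty\left(\Phi\,\partial_p\Lambda-\Lambda\,\partial_p\Phi\right)dq
=\int_0^\infty\frac{q^2}{1+q^2}\left(q\,\partial_q\Phi-\partial_p\Phi\right)dq .
$$

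At $p=1$, the chain rule gives $q\partial_q-\partial_p=(1+q^2)\,\partial_E/(2m)$. The last integral is therefore

$$
4m^2\int_0^\infty\omega^2\,\partial_E\Phi\,d\omega=4m^2\frac d{dm}\int_0^\infty\Phi(m\omega^2+i\omega)\,d\omega ,
$$

which proves Eq. (11).

For $0\le m\le1$, the bound $|\Phi|\le{\rm const}\times\omega^2/(1+\omega)^4$ holds uniformly on the parabolas. The frequency integrals are thus continuous at $m=0$, and their monotonicity extends to the overdamped model.

## APPENDIX B: LAPLACIAN OF THE TRANSMISSION

### 1. Exact expression

Fix $z$ with $\omega>0$. The matrix $S=(K-\bar z)R=1+2i\omega R$ is unitary. Define the Hermitian matrices

$$
A=SPS^\dagger-P,\qquad B=S^\dagger AS=P-S^\dagger PS,\qquad \Omega=-2i[K,P].
$$

Using $[R,P]=-R[K,P]R$ and $RS^\dagger=R^\dagger$, we find

$$
A=\omega R\,\Omega R^\dagger,\qquad B=\omega R^\dagger\Omega R .
\tag{B1}
$$

Since $\Omega\ne0$, we have $A\neq0$.

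The matrix $A$ is a difference of two projections, so $A^2$ commutes with $P$ (see, e.g., Ref. [17]). Its two diagonal blocks are $PS\bar PS^\dagger P=\mathcal T$ and $\bar PSPS^\dagger\bar P$. By unitarity of $S$, they have the same nonzero eigenvalues. Hence

$$
\Phi=\tfrac12\,{\rm tr}f(A^2)=\tfrac12\,{\rm tr}f(B^2).
$$

Put $\Pi=\omega RR^\dagger=(R-R^\dagger)/2i$, so that ${\rm tr}A^n={\rm tr}(\Pi\Omega)^n$. The matrix $\Omega$ does not depend on $z$. The matrix $\Pi$ is harmonic, with $\partial_z\Pi=R^2/2i$ and $\partial_{\bar z}\Pi=-R^{\dagger2}/2i$. Applying $\nabla^2=4\partial_z\partial_{\bar z}$ and then Eq. (B1), we obtain

$$
\omega^2\nabla^2\,{\rm tr}A^n
=n\,\omega^2\sum_{l=1}^{n-1}{\rm tr}\!\left[R^2\Omega(\Pi\Omega)^{l-1}R^{\dagger2}\Omega(\Pi\Omega)^{n-l-1}\right]
=n\sum_{l=1}^{n-1}{\rm tr}\left(A^lB^{n-l}\right).
\tag{B2}
$$

Let $X_a$ and $Y_b$ be the spectral projections of $A^2$ and $B^2$ for the eigenvalues $a,b\in[0,1]$. Define the real numbers

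$$
\mu_{ab}={\rm tr}(X_aY_b)\ge0,\qquad \nu_{ab}={\rm tr}(AX_aBY_b).
$$

Write $f[a,b]=[f(a)-f(b)]/(a-b)$, with $f[a,a]=f'(a)$.

Take $n$ even in Eq. (B2), and sum the odd and even values of $l$ separately. Together with $4\Phi=\sum_{a,b}\mu_{ab}[f(a)+f(b)]$, this gives

$$
(\omega^2\nabla^2-2)\Phi=\sum_{a,b}\left\{\nu_{ab}\,(\tau f')[a,b]+\mu_{ab}\left(ab\,f'[a,b]-\frac{f(a)+f(b)}2\right)\right\}.
\tag{B3}
$$

Here $\tau f'$ denotes the function $\tau\mapsto\tau f'(\tau)$. The identity holds for polynomials, and hence for analytic $f$ by approximation.

### 2. Reduction to two scalar variables

Let $Z=P-\bar P$. The matrices $Z$, $Z+2A$, and $Z-2B$ all square to one. Consequently,

$$
ZA+AZ=-2A^2,\qquad ZB+BZ=2B^2 .
$$

It follows that $Z$ commutes with $A^2$ and $B^2$, and that

$$
A=-ZA^2+A_\perp,\qquad B=ZB^2+B_\perp .
$$

The Hermitian matrices $A_\perp$ and $B_\perp$ anticommute with $Z$. They commute with $A^2$ and $B^2$, respectively, and satisfy $A_\perp^2=A^2-A^4$ and $B_\perp^2=B^2-B^4$.

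Terms odd under conjugation by $Z$ have zero trace. With $M=X_aY_b$, we therefore have

$$
\nu_{ab}=-ab\,\mu_{ab}+{\rm tr}\left(M^\dagger A_\perp MB_\perp\right).
$$

In the Hilbert–Schmidt norm, $\|A_\perp M\|^2=a(1-a)\mu_{ab}$ and $\|MB_\perp\|^2=b(1-b)\mu_{ab}$. The Cauchy–Schwarz inequality gives

$$
\nu_{ab}\le\mu_{ab}\left[\sqrt{ab(1-a)(1-b)}-ab\right].
$$

If $\tau f'$ is nondecreasing, Eq. (B3) is thus at most $\sum_{a,b}\mu_{ab}\Delta_f(a,b)$, where

$$
\Delta_f=\left[\sqrt{ab(1-a)(1-b)}-ab\right](\tau f')[a,b]+ab\,f'[a,b]-\frac{f(a)+f(b)}2 .
\tag{B4}
$$

Because $A\ne0$, some $\mu_{ab}$ with $a>0$ is positive. Also, $\Delta_f(0,0)=0$. It remains to show that $\Delta_f<0$ for $(a,b)\ne(0,0)$.

### 3. The scalar inequalities

Put $r=\sqrt{ab}$ and $d=a+b-2r\ge0$. Since $\sqrt{(1-a)(1-b)}\le1-r$, the first bracket in Eq. (B4) is at most $r-2r^2$.

For $f=\tau$, this gives $\Delta_f\le-d/2-2r^2$.

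For $f=\tau^2+5\tau/2$, we have $(\tau f')[a,b]=2(a+b)+5/2$ and $f'[a,b]=2$. Collecting terms,

$$
\Delta_f\le-\tfrac12d^2-\tfrac54d-4(a+b)r^2 .
$$

Both bounds are negative unless $a=b=0$. With Eq. (11), this proves Eq. (7).

For $f=-\ln(1-\zeta\tau)/\zeta$ with $\zeta<1$, we have

$$
(\tau f')[a,b]=\frac1{(1-\zeta a)(1-\zeta b)}>0,\qquad f'[a,b]=\zeta\,(\tau f')[a,b].
$$

Set $\alpha=a/(1-\zeta a)$, $\beta=b/(1-\zeta b)$, $\rho=\sqrt{\alpha\beta}$, and $\epsilon=1-\zeta$. Then $\epsilon\alpha$ and $\epsilon\beta$ lie in $[0,1]$, and

$$
\Delta_f=\rho\sqrt{(1-\epsilon\alpha)(1-\epsilon\beta)}-\epsilon\rho^2-L\ \le\ \rho-2\epsilon\rho^2-L,
\qquad L=\frac{\ln[(1+\zeta\alpha)(1+\zeta\beta)]}{2\zeta}.
$$

There are three cases.

- If $\rho=0$ and $(a,b)\neq(0,0)$, then $\Delta_f=-L<0$.
- If $\rho>0$ and $\zeta<0$, then $L\ge(\alpha+\beta)/2\ge\rho$, so $\Delta_f\le-2\epsilon\rho^2<0$.
- If $\rho>0$ and $\zeta>0$, then $L\ge\ln(1+\zeta\rho)/\zeta>\rho-\zeta\rho^2/2$, so $\Delta_f<(5\zeta-4)\rho^2/2$.

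Hence the positive function $\lambda/\zeta$ decreases strictly with $m$ for $\zeta\le4/5$. This proves Result 2.

## APPENDIX C: MEAN ENTROPY PRODUCTION OF A HARMONIC NETWORK

Let $T={\rm diag}(T_i)$ and $\gamma=1$. We work in the eigenbasis of $K$, with eigenvalues $k_a$. Stationarity of $\langle x_ax_b\rangle$ and $\langle x_av_b\rangle$ gives

$$
\langle x_av_b\rangle=\frac{k_a-k_b}2\langle x_ax_b\rangle,\qquad 
m\langle v_av_b\rangle=\frac{k_a+k_b}2\langle x_ax_b\rangle .
$$

Stationarity of $\langle v_av_b\rangle$ then gives

$$
\langle x_ax_b\rangle=\frac{4T_{ab}}{m(k_a-k_b)^2+2(k_a+k_b)} .
$$

In the original basis, the mean heat currents are the diagonal entries of $(T-m\langle vv^T\rangle)/m$. Therefore

$$
\sigma=-\sum_{a,b}g_{ab}\,T_{ab}\,(T^{-1})_{ab},\qquad 
g_{ab}=\frac{(k_a-k_b)^2}{m(k_a-k_b)^2+2(k_a+k_b)} .
\tag{C1}
$$

For two temperatures, this yields $G_1=\sum_{a,b}g_{ab}P_{ab}^2$.

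For the three-bead chain, the eigenvalues are $k_0=k$ and $k_\pm=k\pm\sqrt2u$. The eigenvectors are $(1,0,-1)/\sqrt2$ and $(1,\pm\sqrt2,1)/2$. The required entries are

$$
T_{\pm0}(T^{-1})_{\pm0}=-\frac{\vartheta^2-1}2,\qquad 
T_{+-}(T^{-1})_{+-}=\frac{(\vartheta-1)^2}4,
$$

$$
g_{\pm0}=\frac{u^2}{mu^2+2k\pm\sqrt2u},\qquad g_{+-}=\frac{2u^2}{2mu^2+k}.
$$

Inserting them into Eq. (C1) gives Eq. (13).

## APPENDIX D: OVERLAP OF FORWARD AND REVERSED TRAJECTORIES

In this appendix, $\partial_i=\partial/\partial y_i$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(dx\,dy)$. Test functions are real, smooth, and compactly supported. Define

$$
\mathcal A=y\cdot\nabla_x+F\cdot\nabla_y,\qquad 
\mathcal S=\sum_i\gamma_i\left(T_i\partial_i^2-\frac{y_i^2}{4T_i}+\frac12\right),\qquad 
\Gamma(w)=\sum_i\gamma_iT_i(\partial_iw)^2 .
$$

The operator $\mathcal A$ is antisymmetric. The operator $\mathcal S$ is symmetric and nonpositive, because

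$$
\langle\eta,\mathcal S\eta\rangle=-\sum_i\gamma_iT_i\left\|\partial_i\eta+\frac{y_i\eta}{2T_i}\right\|^2 .
$$

The energy $H=|y|^2/2+U$ has compact sublevel sets and satisfies $|\mathcal AH|\le{\rm const}\times H$. Hence neither Eq. (1) nor its frictionless version explodes.

### 1. Tilted generator

Deleting the friction term from Eq. (1) leaves the generator $m^{-1/2}\mathcal A+m^{-1}\sum_i\gamma_iT_i\partial_i^2$. Its adjoint is obtained by $y\to-y$. Its path measure $\mathbb Q$, started from Lebesgue measure, is therefore invariant under time reversal.

Girsanov's formula, in Stratonovich form, reads

$$
\frac{d\mathbb P}{d\mathbb Q}=p_0(x_0,y_0)\exp\left[-\sum_i\frac{Q_i}{2T_i}+\frac1m\int_0^t\sum_i\gamma_i\left(\frac12-\frac{y_i^2}{4T_i}\right)dt'\right],
$$

where $Q_i=\int y_i\circ(dy_i-m^{-1/2}F_i\,dt')$. The heats are odd under reversal, and the last term is even. This gives the expression for $\Sigma_t$ in Sec. IV B. With $s=\sqrt{p_0}$, the Feynman–Kac formula also gives

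$$
\mathcal B_m(t)=\langle s,e^{t\mathcal L_m}s\rangle,\qquad 
\mathcal L_m=\frac{\mathcal S}m+\frac{\mathcal A}{\sqrt m}.
\tag{D1}
$$

We need one technical fact: for any smooth $W\ge0$, test functions form a core for the generator of the Feynman–Kac semigroup $e^{t(\mathcal L_m-W)}$ on $L^2$. We use the standard cutoff argument [18].

The operator is dissipative on test functions. Suppose that $\eta\in L^2$ is orthogonal to their image under $1-\mathcal L_m+W$. Then $\eta$ solves the adjoint equation, and it is smooth by Hörmander's theorem [19], since $[\partial_i,\mathcal A]=\partial_{x_i}$.

Let $\kappa_n=\kappa(H/n)$, where $\kappa$ is a smooth cutoff equal to one on $[0,1]$ and zero beyond $2$. Multiplying the equation by $\kappa_n^2\eta$ and integrating gives

$$
\|\kappa_n\eta\|^2\le\int\left(\frac{\Gamma(\kappa_n)}m+\frac{|\mathcal A\kappa_n|}{\sqrt m}\right)\eta^2 .
$$

The bracket is uniformly bounded and is supported in $n\le H\le2n$. The right side therefore tends to zero, so $\eta=0$.

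By the Lumer–Phillips theorem, the closure of the operator generates a semigroup. This is the Feynman–Kac semigroup, whose generator extends the same operator by Itô's formula.

### 2. An inequality supplied by the larger mass

Assume that the right side of Eq. (15) is finite, and put

$$
\varphi=\int_0^\infty e^{ct}e^{t\mathcal L_{m'}}s\,dt .
$$

Since $s>0$ and $\langle s,\varphi\rangle<\infty$, the function $\varphi$ is locally integrable. Along some sequence of times tending to infinity, the integrand tends to zero in local $L^1$. Hence $(-c-\mathcal L_{m'})\varphi=s$ as distributions, and $\varphi$ is smooth by Hörmander's theorem.

The function $\varphi$ is also strictly positive. Indeed, a zero would be a minimum, and there $(-c-\mathcal L_{m'})\varphi\le0$.

Write $\varphi=g\,e^{\sqrt{m'}w}$, with $g>0$ even in $y$ and $w$ odd in $y$. Divide the equation for $\varphi$ by $\varphi$ and keep the even part. This gives

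$$
-c-\frac{\mathcal Sg}{m'g}-V_w=\varrho,\qquad 
V_w\equiv\Gamma(w)+\mathcal Aw,\qquad 
\varrho\equiv\frac{s\cosh(\sqrt{m'}w)}g>0 .
$$

By parity, $\int\varrho g^2=\langle s,\varphi\rangle$.

For a test function $\eta$, integration by parts gives

$$
\langle\eta,\mathcal S\eta\rangle=\int\eta^2\,\frac{\mathcal Sg}g-\int g^2\,\Gamma(\eta/g)\le\int\eta^2\,\frac{\mathcal Sg}g .
$$

Since $\mathcal S\le0$, we conclude that for every $m\le m'$,

$$
\left\langle\eta,\left(-c-\frac{\mathcal S}m-V_w\right)\eta\right\rangle\ge\int\varrho\,\eta^2 .
\tag{D2}
$$

### 3. Transfer to the smaller mass

Fix $n$ and let $\mathcal K=\{H\le n\}$. Choose a test function $\tilde w$ equal to $w$ on a neighborhood of $\mathcal K$. Then choose a smooth $W\ge0$ that vanishes on $\mathcal K$ and satisfies $V_{\tilde w}-W\le V_w$ everywhere.

Consider the operator

$$
\mathcal G=e^{-\sqrt m\,\tilde w}\,(\mathcal L_m-W)\,e^{\sqrt m\,\tilde w}.
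$$

Its symmetric part on test functions is $\mathcal S/m+V_{\tilde w}-W$. Equation (D2) therefore implies

$$
\langle\eta,(-c-\mathcal G)\eta\rangle\ge\int\varrho\,\eta^2 .
\tag{D3}
$$

By the core property and Fatou's lemma, Eq. (D3) extends to the whole domain of $\mathcal G$. In particular, $\|e^{t\mathcal G}\|\le e^{-ct}$.

Let $s_n$ equal $s$ on $\mathcal K$ and zero elsewhere. For $c'<c$, define

$$
\psi=\int_0^\infty e^{c't}e^{t(\mathcal L_m-W)}s_n\,dt,\qquad 
\eta=e^{-\sqrt m\,\tilde w}\psi\ge0 .
$$

Then $(-c'-\mathcal G)\eta=e^{-\sqrt m\,w}s_n$, and Eq. (D3) gives $\int\varrho\eta^2\le\int s_ne^{-\sqrt m\,w}\eta$. Using $s_n\cosh(\sqrt m\,w)\le\varrho g$, we obtain

$$
\begin{aligned}
\langle s_n,\psi\rangle
&=2\int s_n\cosh(\sqrt m\,w)\,\eta-\int s_ne^{-\sqrt m\,w}\eta\\
&\le\int\varrho\,(2g\eta-\eta^2)\ \le\ \int\varrho g^2=\langle s,\varphi\rangle .
\end{aligned}
$$

In the Feynman–Kac representation of $\langle s_n,\psi\rangle$, all paths have nonnegative weight. Paths that stay in $\mathcal K$ are unaffected by $W$. Keep only these paths, and let $n\to\infty$ and $c'\uparrow c$. Monotone convergence gives Eq. (15), and hence $C(m')\le C(m)$.

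### 4. Overdamped bound

For $c<C(m)$, Eq. (D2) holds with $m'=m$. Choose

$$
\eta=\eta_0(x)\prod_i\sqrt{M_i(y_i)},
$$

where $M_i$ is the normalized density proportional to $\kappa(|y_i|/n)^2e^{-y_i^2/2T_i}$ and $\kappa$ is nonincreasing. On the set where $M_i>0$, define $\theta_i$ by

$$
\theta_iM_i=\int_{y_i}^\infty y'M_i(y')\,dy' .
$$

Then $0\le\theta_i\le T_i$, and $\theta_i\to T_i$ pointwise as $n\to\infty$.

Since $\partial_i(\theta_iM_i)=-y_iM_i$, we have $\mathcal A(\eta^2)=\sum_i\partial_i(F_i\eta^2-\theta_i\partial_{x_i}\eta^2)$. Integrating by parts and completing the square,

$$
\begin{aligned}
\int\eta^2V_w
&=\sum_i\int\left[\gamma_iT_i(\eta\,\partial_iw)^2+\eta\,\partial_iw\,(F_i\eta-2\theta_i\partial_{x_i}\eta)\right]\\
&\ge-\sum_i\int\frac{(2\theta_i\partial_{x_i}\eta-F_i\eta)^2}{4\gamma_iT_i}.
\end{aligned}
$$

Insert this into Eq. (D2) and let $n\to\infty$, so that $\langle\eta,\mathcal S\eta\rangle\to0$. Taking the infimum over $\eta_0$ gives $c\le C_0$. This completes the proof of Eq. (16).
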